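\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CW}{\mathcal{W}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\newcommand{\tet}[7]{T_{#1}\biggl[\arraycolsep=2pt
  \begin{array}{ccc} #2 & #3 & #4 \\ #5 & #6 & #7 \end{array}\biggr]}
\newcommand{\ttet}[7]{{}^tT_{#1}\biggl[\arraycolsep=2pt
  \begin{array}{ccc} #2 & #3 & #4 \\ #5 & #6 & #7 \end{array}\biggr]}
\newcommand{\Bol}[9]{\CW_{#1}\biggl[\arraycolsep=2pt
  \begin{array}{cccc} #2 & #3 & #4 & #5 \\ #6 & #7 & #8 & #9 \end{array}\biggr]}

\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Central inversion and the tetrahedron equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

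\begin{document}
\begin{abstract}
  A simpler proof is given of Yagi's theorem that the tetrahedral
  weight of a state integral model solves the tetrahedron equation
  when the weight and its transpose obey the shaped pentagon identity.
  The proof consists of one substitution and one symmetry, the central
  inversion of a $4$-cube.
\end{abstract}

\maketitle

\section{Introduction}

Commuting transfer matrices for three-dimensional lattice models come
from solutions of Zamolodchikov's tetrahedron equation \cite{Zam, BS}.
The equation is hard to attack directly, and a long-standing strategy
is to deduce it from a smaller relation, the pentagon identity.

Deductions of this kind go back to Maillet \cite{Mai}.  Kashaev and
Sergeev \cite{KS} obtained solutions from two pentagon equations
coupled by a ten-term relation, and their scheme has been extended to
higher simplex equations \cite{DMH, MM}.  Other solutions rest on the
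five-term identity of a quantum dilogarithm \cite{KV, BKMS}.

The pentagon identity is also the basic property of state integral
models such as Teichm\"uller TQFT \cite{AK1, AK2}, which were used in
\cite{SSWY} to solve a variant of the tetrahedron equation.  Yagi
\cite[Proposition~1]{Yagi} then showed that the weight of a single
tetrahedron solves the equation itself, in the
Interaction-Round-a-Cube (IRC) form, if the weight and its transpose
both obey the shaped pentagon identity and two integrations can be
interchanged.

In this paper we give a simpler proof of that theorem under the same
hypotheses.  We place the sixteen state variables of the equation at
the vertices of a $4$-cube.  The factors of the equation are then
given by one formula, and the pentagon identity applies to them as it
stands, with no variables to match.  Moreover, the central inversion
of the $4$-cube, accompanied by transposition of the weight, exchanges
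the two sides of the equation.  One substitution turns the left-hand
side into a double integral whose integrand is invariant under this
operation, and the theorem follows.

The proof in \cite{Yagi}, the only earlier one known to us, carries
one side into the other.  It expands two weights into three,
interchanges the integrations, rewrites three weights as transposes,
contracts them by a second and differently labeled pentagon identity,
and converts the result into the right-hand side.  Here the expansion
is the only computation, and symmetry replaces the last three steps.
That proof is already short, and we do not claim a different
mechanism: the double integral is Yagi's.  It is part of the statement
of the theorem, and the interchange of its integrations is in fact
equivalent to the conclusion.

Evaluating a double integral in two orders is an established way to
transform hypergeometric integrals; see \cite{Spi}, and
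\cite[section~3]{GaKa} for a recent use with a pentagon identity.
Labeling by subsets and drawing the tetrahedron equation on a $4$-cube
are also standard \cite{BFZ, DMH, KST}, and a symmetry exchanging two
pentagon equations is noted in \cite{KS}.  Our contribution is to
identify transposition with central inversion and to base the proof on
this fact.

Sections~\ref{sec:IRC} and~\ref{sec:SIM} state the tetrahedron
equation and the pentagon identity in a common notation.  The theorem
is proved in section~\ref{sec:main}, and section~\ref{sec:conclusions}
closes with a summary and a question.

\section{IRC models}
\label{sec:IRC}

\subsection{Local Boltzmann weights}

An \emph{IRC model} has a state variable at each vertex of a cubic
lattice, with values in a set $S$ carrying a measure $\mu$.  Each cube
contributes a complex Boltzmann weight
\begin{equation}
  \Bol{\rho}{a}{b}{c}{d}{e}{f}{g}{h} \,,
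\end{equation}
where $b$, $c$, $d$ sit at the corners adjacent to $a$ and each column
holds two opposite corners.  The subscript $\rho \in \CC^3$ is a
triple of spectral parameters taken from a set $\CC$.

\subsection{The tetrahedron equation on the $4$-cube}

The vertices of the $4$-cube are the subsets
$I \subset \{1,2,3,4\}$, and its central inversion is the
complementation $I \mapsto I^c$.  Put a variable $s_I \in S$ at each
vertex, writing subsets as strings of their elements in any order.
Throughout the paper, $v \in \{1,2,3,4\}$ and $i < j < k$ are the
three remaining elements.

Given six spectral parameters $\rho_{12}, \dots, \rho_{34} \in \CC$,
set
\begin{equation}
  \begin{alignedat}{2}
    \rho^{(1)} &= (\rho_{12}, \rho_{13}, \rho_{23}) \,, &\qquad
    \rho^{(2)} &= (\rho_{12}, \rho_{14}, \rho_{24}) \,, \\
    \rho^{(3)} &= (\rho_{13}, \rho_{14}, \rho_{34}) \,, &\qquad
    \rho^{(4)} &= (\rho_{23}, \rho_{24}, \rho_{34}) \,.
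  \end{alignedat}
\end{equation}
To the parallel facets $\{I \mid v \notin I\}$ and
$\{I \mid v \in I\}$ assign the weights
\begin{equation}
  \label{eq:facets}
  \CW_v^- :=
  \Bol{\rho^{(v)}}{s_j}{s_{jk}}{s_\emptyset}{s_{ij}}{s_{ik}}{s_i}{s_{ijk}}{s_k}
  \,,
  \qquad
  \CW_v^+ :=
  \Bol{\rho^{(v)}}{s_{jv}}{s_{jkv}}{s_v}{s_{ijv}}{s_{ikv}}{s_{iv}}{s_{ijkv}}{s_{kv}}
  \,.
\end{equation}
The \emph{six-parameter tetrahedron equation} compares the four facets
at the vertex $24$ with the four facets at the opposite vertex $13$:
\begin{equation}
  \label{eq:TE}
  \int_S d\mu(s_{24}) \, \CW_1^- \CW_2^+ \CW_3^- \CW_4^+
  =
  \int_S d\mu(s_{13}) \, \CW_1^+ \CW_2^- \CW_3^+ \CW_4^- \,.
\end{equation}
It is imposed for all values of the other fourteen variables.

This is the usual equation.  Indeed, with the names
\begin{equation}
  \label{eq:names}
  \begin{alignedat}{2}
    (s_1, s_2, s_3, s_4) &= (a_2, b_1, a_4, b_3) \,, &\quad
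    (s_{234}, s_{134}, s_{124}, s_{123}) &= (b_2, a_1, b_4, a_3) \,, \\
    (s_\emptyset, s_{12}, s_{13}, s_{14}) &= (c_3, c_4, e, c_5) \,, &\quad
    (s_{1234}, s_{34}, s_{24}, s_{23}) &= (c_6, c_2, d, c_1) \,,
  \end{alignedat}
\end{equation}
it becomes, factor by factor, the IRC equation of \cite{BS, Bax} in
the conventions of \cite{Yagi}:
\begin{equation*}
  \begin{aligned}
    \int_S d\mu(d) \,
    &\Bol{\rho^{(1)}}{a_4}{c_2}{c_3}{c_1}{d}{b_1}{b_2}{b_3}
     \Bol{\rho^{(2)}}{c_1}{b_2}{b_1}{a_3}{b_4}{c_4}{c_6}{d} \\
    \times\,
    &\Bol{\rho^{(3)}}{b_1}{d}{c_3}{c_4}{c_5}{a_2}{b_4}{b_3}
     \Bol{\rho^{(4)}}{d}{b_2}{b_3}{b_4}{a_1}{c_5}{c_6}{c_2} \\
    = \int_S d\mu(e) \,
    &\Bol{\rho^{(1)}}{e}{a_1}{a_2}{a_3}{b_4}{c_4}{c_6}{c_5}
     \Bol{\rho^{(2)}}{a_4}{c_2}{c_3}{e}{c_5}{a_2}{a_1}{b_3} \\
    \times\,
    &\Bol{\rho^{(3)}}{c_1}{b_2}{a_4}{a_3}{a_1}{e}{c_6}{c_2}
     \Bol{\rho^{(4)}}{b_1}{c_1}{c_3}{c_4}{e}{a_2}{a_3}{a_4} \,.
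  \end{aligned}
\end{equation*}
We record these letters only for comparison with the literature.

\section{State integral models}
\label{sec:SIM}

\subsection{Tetrahedral weights and their transposes}

Let $A$ be the set of triples $\alpha = (\alpha_1,\alpha_2,\alpha_3)$
of positive numbers with sum $\pi$, that is, of dihedral angles of
ideal hyperbolic tetrahedra.  A \emph{tetrahedral weight} is a
function $T\colon A \times S^6 \to \C$.  For a tetrahedron with
ordered vertices, we write the variables on the three edges at the
first vertex in the top row, and below each of them the variable on
the opposite edge.  The \emph{transpose} ${}^tT$ has the rows
exchanged:
\begin{equation}
  \ttet{\alpha}{x_1}{x_2}{x_3}{x'_1}{x'_2}{x'_3}
  :=
  \tet{\alpha}{x'_1}{x'_2}{x'_3}{x_1}{x_2}{x_3} \,.
\end{equation}
No symmetry of $T$ is assumed.

\subsection{Shaped pentagon identity}

Take five vertices $0, \dots, 4$, and put $s_m$ on the edge $0m$ and
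$s_{mn}$ on the edge $mn$ for $1 \leq m, n \leq 4$.  The tetrahedra
omitting vertex $v$ and vertex $0$ have the weights
\begin{equation}
  \label{eq:Tv}
  T_v := \tet{\alpha^{(v)}}{s_i}{s_j}{s_k}{s_{jk}}{s_{ik}}{s_{ij}} \,,
  \qquad
  T_0 := \tet{\alpha^{(0)}}{s_{12}}{s_{13}}{s_{14}}{s_{34}}{s_{24}}{s_{23}} \,.
\end{equation}
We say that $T$ obeys the \emph{shaped pentagon identity} if
\begin{equation}
  \label{eq:P}
  T_1 T_3 = C \int_S d\mu(s_{13}) \, T_0 T_2 T_4
\end{equation}
for all values of the state variables and all
$\alpha^{(0)}, \dots, \alpha^{(4)} \in A$ such that
\begin{equation}
  \label{eq:angles}
  \begin{gathered}
    \alpha^{(1)}_1 = \alpha^{(0)}_1 + \alpha^{(2)}_1 \,, \qquad
    \alpha^{(3)}_1 = \alpha^{(2)}_1 + \alpha^{(4)}_1 \,, \qquad
    \alpha^{(2)}_3 = \alpha^{(1)}_3 + \alpha^{(3)}_3 \,, \\
    \alpha^{(1)}_3 = \alpha^{(0)}_3 + \alpha^{(4)}_1 \,, \qquad
    \alpha^{(3)}_3 = \alpha^{(0)}_1 + \alpha^{(4)}_3 \,.
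  \end{gathered}
\end{equation}
The coefficient $C$ may depend on the angles.  In a state integral
model, \eqref{eq:P} expresses invariance under the shaped $2$--$3$
move.

\subsection{Examples}
\label{sec:examples}

This subsection serves only the applications.  The identity
\eqref{eq:P} is known for the weights of the meromorphic 3D index
\cite{GK}, of Teichm\"uller TQFT in its edge formulation \cite{AK2},
and of the Kashaev--Luo--Vartanov model \cite{KLV}.  Each of them
depends on $x_m$, $x'_m$ only through their product or their sum, so
${}^tT = T$.

In all three cases $T_\alpha$ is bounded, and is integrable in any one
argument when the others are fixed.  For the first two models this is
clear, since $S$ is a circle or a closed interval, $\mu$ is finite and
$T_\alpha$ is continuous.  For the third, $S = \R$ with Lebesgue
measure and
\begin{equation}
  T_\alpha = \prod_{m \in \Z/3\Z}
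  \Psi_b\Bigl(t_m + \mathrm{i}(b + b^{-1})
  \Bigl(\frac12 - \frac{\alpha_m}{\pi}\Bigr)\Bigr) \,,
  \quad
  t_m = x_{m+1} + x'_{m+1} - x_{m-1} - x'_{m-1} \,.
\end{equation}
Here $\Re b > 0$ and
$\Psi_b(z) = e^{-\pi\mathrm{i}z^2/2} \Phi_b(z)/\Phi_b(0)$, with
$\Phi_b$ Faddeev's quantum dilogarithm.  Let $Q = \Re(b + b^{-1})$.
In the strip $|\Im z| < Q/2$, the function $\Phi_b$ is holomorphic,
tends to $1$ as $\Re z \to -\infty$, and satisfies
$\Psi_b(z)\Psi_b(-z) = 1$ \cite{AK1}.  Thus
$\Psi_b(t + w) = O(e^{-\pi |t| \Im w})$ for real $t$ and fixed $w$ in
the strip.  Since $\sum_m t_m = 0$, the number $M = \max_m |t_m|$
equals $\frac12 \sum_m |t_m|$, and
\begin{equation}
  \sum_m \Bigl(\frac{\pi}{2} - \alpha_m\Bigr) |t_m|
  = \sum_m \alpha_m (M - |t_m|) \geq M \min_m \alpha_m \,.
\end{equation}
Hence $T_\alpha = O(e^{-QM \min_m \alpha_m})$, which gives both
properties.

\section{The tetrahedron equation from central inversion}
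\label{sec:main}

Fix a tetrahedral weight $T$ and a function
$\alpha\colon \CC^3 \to \R^3$.  Let $\CD \subset \CC^6$ be a set of
spectral parameters for which the triples
$\alpha^{(v)} := \alpha(\rho^{(v)})$ lie in $A$ and satisfy
\eqref{eq:angles} with some $\alpha^{(0)} \in A$.

For an expression $F$ in $T$ and the state variables, let $F^*$ be the
result of the substitution
\begin{equation}
  T \mapsto {}^tT \,, \qquad s_I \mapsto s_{I^c} \,,
\end{equation}
which leaves the angles and $C$ untouched.  Clearly $F^{**} = F$.

\begin{proposition}[Yagi]
  \label{prop:TE}
  Let $T$ and ${}^tT$ obey the shaped pentagon identity \eqref{eq:P}
  with the same coefficient $C$.  Then
  \begin{equation}
    \label{eq:W}
    \Bol{\rho}{a}{b}{c}{d}{e}{f}{g}{h}
    := \tet{\alpha(\rho)}{f}{a}{h}{b}{e}{d}
  \end{equation}
  satisfies the tetrahedron equation \eqref{eq:TE} on
  $\CD \times S^{14}$, as long as the integrations of
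  $N := C \, T_0 T_2 T_2^* T_4 T_4^*$ over $s_{13}$ and $s_{24}$ can
  be interchanged.
\end{proposition}

\begin{proof}
  Taking complements in \eqref{eq:Tv} and exchanging the rows gives
  \begin{equation}
    T_v^* =
    \tet{\alpha^{(v)}}{s_{iv}}{s_{jv}}{s_{kv}}{s_{jkv}}{s_{ikv}}{s_{ijv}} \,,
    \qquad
    T_0^* = T_0 \,.
  \end{equation}
  Hence $N^* = N$, and the factors \eqref{eq:facets} are
  $\CW_v^- = T_v$ and $\CW_v^+ = T_v^*$.  As $T_2^* T_4^*$ does not
  involve $s_{13}$, substituting \eqref{eq:P} for $T_1 T_3$ yields
  \begin{equation}
    \label{eq:key}
    \int_S d\mu(s_{24}) \, T_1 T_2^* T_3 T_4^*
    = \int_S d\mu(s_{24}) \int_S d\mu(s_{13}) \, N \,.
  \end{equation}
  This holds for all values of the state variables and for every
  weight obeying \eqref{eq:P}, in particular for ${}^tT$, so we may
  apply $*$ to it.  On the left, this turns the left-hand side of
  \eqref{eq:TE} into its right-hand side.  On the right, it only
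  reverses the order of integration.
\end{proof}

Under the renaming \eqref{eq:names}, $N$ is the integrand to which the
proviso in \cite{Yagi} refers, so Proposition~\ref{prop:TE} is the
original statement.  The proviso is necessary as well as sufficient,
because the two sides of \eqref{eq:TE} are the two iterated integrals
of $N$.

The proposition applies to the three models of
section~\ref{sec:examples}.  There ${}^tT = T$, the factor $T_2$ is an
integrable function of $s_{13}$ alone, $T_2^*$ is an integrable
function of $s_{24}$ alone, and the other factors of $N$ are bounded.
Fubini's theorem therefore permits the interchange.

\begin{remark}
  Neither pentagon hypothesis can be dropped.  Let $S = \Z/2\Z$ with
  counting measure, and let $T$ be $1$ if the variables around every
  face sum to zero and $0$ otherwise.  This is one of the fusion
  category weights whose transposes are shown in \cite{Yagi} to
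  violate \eqref{eq:P}; we check that \eqref{eq:TE} fails too.  Both
  $T_1 T_3$ and $\sum_{s_{13}} T_0 T_2 T_4$ are the indicator function
  of the conditions $s_{mn} = s_m + s_n$ for $mn \neq 13$, so $T$
  obeys \eqref{eq:P} with $C = 1$.  Give the fourteen external
  variables the values $s_I = 1$ if $1 \in I$ and $s_I = 0$ otherwise.
  On the left of \eqref{eq:TE}, $T_1$ forces $s_{24} = 0$, and then
  \begin{equation}
    T_1 = 1 \,, \qquad
    T_2^* = T_3 = T_4^* = \tet{}{1}{0}{0}{0}{1}{1} = 1 \,.
  \end{equation}
  On the right, $T_1^* = 0$ for either value of $s_{13}$, since the
  three entries of its bottom row equal $1$.  So \eqref{eq:TE} fails
  for $T$, and by applying $*$ we see that it fails for ${}^tT$.
\end{remark}

We end with an explicit choice of angles.  For $\CC = \R$, the
function
\begin{equation}
  \alpha(x,y,z) = (z - y, \, \pi + x - z, \, y - x)
\end{equation}
is the one used in \cite{Yagi}.  The specialization
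$\rho_{mn} = r_m + r_n$ made there sends $\alpha^{(0)}$ to the
boundary of $A$ and requires a limiting argument.  If one does not
insist on dependence through differences, the limit can be avoided by
taking
\begin{equation}
  \rho_{mn} = -r_m r_n \,, \qquad
  \sqrt{\pi} > r_1 > r_2 > r_3 > r_4 > 0 \,.
\end{equation}
For $l < m < n$ we then have
\begin{equation}
  \alpha(\rho_{lm}, \rho_{ln}, \rho_{mn})
  = \bigl(r_n(r_l - r_m), \, \pi - r_m(r_l - r_n), \, r_l(r_m - r_n)\bigr)
  \in A \,,
\end{equation}
and \eqref{eq:angles} holds with
\begin{equation}
  \alpha^{(0)}
  = \bigl((r_1 - r_2)(r_3 - r_4), \, \pi - (r_1 - r_3)(r_2 - r_4), \,
  (r_1 - r_4)(r_2 - r_3)\bigr) \in A \,.
\end{equation}
Proposition~\ref{prop:TE} thus gives directly a solution with four
spectral parameters.

\section{Conclusions}
\label{sec:conclusions}

We have derived Yagi's theorem from one substitution of the pentagon
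identity and the central inversion of the $4$-cube.  The derivation
also gives a geometric meaning to the hypothesis on the transpose.
The ten vertices with $|I| = 1, 2$ are the variables of the pentagon
identity for $T$.  Their images under inversion, the vertices with
$|I| = 3, 2$, are the variables of the identity for ${}^tT$.  The six
vertices common to both sets carry the weight $T_0$, which is fixed by
the symmetry.

In every even dimension, inversion of the cube preserves the middle
layer of vertices and exchanges the set of odd indices with the set of
even ones.  It would be interesting to know whether there are
nontrivial weights to which the same argument applies in higher
dimensions, giving solutions of higher simplex equations.

\end{document}
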